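\documentclass[twocolumn,aps,prd,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{slashed}
\usepackage{hyperref}

\begin{document}

\title{Very Special Gauge Fields of Any Spin: Gauge-Invariant Masses with Minimal Non-Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alfaro and Santoni showed that in Very Special Relativity (VSR) the linearized graviton can be massive while keeping its gauge symmetry and its two polarizations. We extend this result to every integer and half-integer spin in any dimension $D\geq4$, with explicit Lagrangians that need no additional field and leave the gauge transformations unchanged. We also determine exactly how non-local such a mass must be. For a field of tensor rank $s$, the least possible order of the pole in $n\cdot p$ is $s$, the only exception being the photon, for which it is two. The known graviton mass is therefore optimal, the gravitino needs only a simple pole, and a two-derivative ansatz fails for every integer spin above two. Finally, we prove that no gauge-invariant VSR correction of lower dimension can make a lower spin propagate. For bosons, all such corrections are equivalent, by a field redefinition, to a single mass parameter.
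\end{abstract}

\maketitle

\section{Introduction}

Very Special Relativity (VSR), proposed by Cohen and Glashow \cite{CG1}, keeps only those Lorentz transformations that preserve the direction of a null vector $n^\mu$. They form the group $SIM(2)$, or $SIM(D-2)$ in $D$ dimensions. The smaller symmetry admits the non-local vector $N^\mu=n^\mu/(n\cdot p)$, and with it new mass terms, first used for neutrinos \cite{CG2}.

Gauge-invariant masses were then found for vector fields \cite{LR,CLL,AR,ASo}, and antisymmetric tensors \cite{Up} and the Rarita--Schwinger field \cite{RS} have also been studied in VSR. For spin two, Alfaro and Santoni \cite{AS} imposed gauge invariance on a two-derivative ansatz with 36 coefficients in $D=4$. They obtained a one-parameter family of massive gravitons with two polarizations. Their theory has since been applied to binary pulsars \cite{SAS} and to detector noise \cite{noise}.

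The massive representations of $SIM(2)$ carry a single helicity \cite{LR,FGS}, so kinematics does not single out the low spins. Indeed, the substitution $p\to p-m^2N/2$ of \cite{CG2} makes any free field massive. However, it also changes the gauge transformation, and hence the conservation law of the source \cite{CLL}. The graviton of \cite{AS} keeps the ordinary gauge symmetry, at the cost of only a double pole in $n\cdot p$. To our knowledge, no such result is available for general spin, nor is it known how small the pole can be.

In this paper we settle both questions for the bosons of Fronsdal \cite{F} and the fermions of Fang and Fronsdal \cite{FF}, which in $D=4$ cover all helicities of gauge fields. For every $D\geq4$ and every tensor rank $s\geq1$ we prove the following.
\begin{enumerate}
\item \emph{Existence.} The operators \eqref{OF} and \eqref{OB} have the unmodified gauge symmetry. They propagate as many polarizations as the massless theory, all with $p^2=m^2$ and positive norm.
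\item \emph{Optimality.} Their pole in $n\cdot p$ has order $s$, or two for the photon. No massive operator in the class defined in Sec.~\ref{restr} has a lower order.
\item \emph{Rigidity.} No operator of that class, whatever its number of derivatives, propagates a lower spin. For bosons, the class depends on a single parameter $m^2$, up to invertible field redefinitions.
\end{enumerate}
For spin two in $D=4$, the first statement is the result of \cite{AS}, while the third frees its uniqueness, in the sense just stated, from the two-derivative assumption. Throughout, the fields are free or coupled to external sources, and we consider Fourier modes with $n\cdot p\neq0$.

\section{Lagrangian for a Field of Arbitrary Spin}

We use the signature $(+,-,\dots,-)$ and note that $N^2=0$ and $N\cdot p=1$. A symmetric tensor of rank $s$ is written as a polynomial in an auxiliary vector $y$,
\begin{equation}
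\phi(y)=\frac{1}{s!}\,\phi_{\mu_1\dots\mu_s}y^{\mu_1}\cdots y^{\mu_s}.
\end{equation}
It has spin $s$, or $s+\frac12$ if its components are Dirac spinors. From now on $\partial$ stands for $\partial/\partial y$, and
\begin{equation}
\begin{aligned}
a&=p\cdot y, & u&=N\cdot y, & g&=y^2,\\
\bar a&=p\cdot\partial, & \bar u&=N\cdot\partial, & T&=\partial^2 .
\end{aligned}
\end{equation}
These operators satisfy
\begin{equation}
\begin{gathered}
{}[\bar u,a]=1,\qquad [\bar a,a]=p^2,\qquad [\bar u,u]=0,\\
[T,a]=2\bar a,\qquad [T,u]=2\bar u .
\end{gathered}
\end{equation}
The product $\langle\phi,\phi'\rangle$ is the full contraction of indices divided by $s!$, with complex or Dirac conjugation on $\phi$. For real $p$, the adjoints of $a,u,g,\slashed y$ are $\bar a,\bar u,T,\slashed\partial$.

The field belongs to the space $W$ of rank-$s$ tensors with $T^2\phi=0$ for bosons, or $\slashed\partial^3\phi=0$ for fermions. Its gauge transformation is
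\begin{equation}\label{gauge}
\delta\phi=a\,\epsilon ,
\end{equation}
where $\epsilon$ belongs to the space $V$ of rank-$(s-1)$ tensors with $T\epsilon=0$, or $\slashed\partial\epsilon=0$. We call $P$ and $\Lambda$ the orthogonal projectors onto $W$ and $V$. Both are constant Lorentz-invariant matrices. Kinetic operators are always understood to be projected with $P$, and $a^\dagger=\Lambda\bar a$ is the adjoint of the map \eqref{gauge}.

The Lagrangian is $(-1)^s\langle\phi,O\phi\rangle$, with a factor $\frac12$ for real bosons. In the massless theory $O=G$, where \cite{F,FF}
\begin{align}
G={}&p^2-a\bar a+\tfrac12(a^2T+g\bar a^2)\nonumber\\
&-\tfrac12p^2gT-\tfrac14\,g\,a\bar a\,T \label{GB}
\end{align}
for bosons, and
\begin{align}
G={}&\slashed p-a\slashed\partial-\slashed y\bar a+\slashed y\slashed p\slashed\partial\nonumber\\
&+\tfrac12(\slashed y\,aT+g\bar a\slashed\partial)-\tfrac14\,g\slashed p\,T \label{GF}
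\end{align}
for fermions. Both are self-adjoint and obey $Ga\epsilon=0$ for all $\epsilon\in V$.

Let $H$ be the space of transverse traceless fields,
\begin{equation}\label{H}
\bar a\phi=\bar u\phi=0,\qquad T\phi=0\quad(\text{or }\slashed\partial\phi=0).
\end{equation}
On $H$, the operator $G$ acts as $p^2$ or $\slashed p$. The only dynamical result that we take from the literature is the classical one of \cite{F,FF}: \emph{for real null $p$, every solution of $G\phi=0$ lies in $H\oplus aV$.}

\subsection{Restrictions on the Operator}\label{restr}

Let $d=2$ for bosons and $d=1$ for fermions. We call an operator \emph{admissible} if it is a finite sum
\begin{equation}\label{adm}
O=G+\sum_{j\geq1}O_j
\end{equation}
with the following properties:
\begin{enumerate}
\item The entries of $O_j$ are polynomials in $p$ and $N$, homogeneous of degree $d-j$ in $p$.
\item $O$ is self-adjoint and $SIM(D-2)$ covariant. For real bosons, also $O(-p)=O(p)^*$.
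\item $Oa\epsilon=0$ for all $\epsilon\in V$. By homogeneity, this then holds for each $O_j$.
\end{enumerate}
The first condition says that the new couplings have positive mass dimension, and it sets no limit on the number of factors of $p$. The \emph{pole order} of $O$ is the least $k$ for which $(n\cdot p)^kO$ is a polynomial in $p$. We say that $O$ is \emph{massive} if all its solutions with $p^2=0$ are pure gauge.

\subsection{Inverting the Gauge Transformation}

Our basic tool is the truncated series
\begin{equation}
L_r=\sum_{k=0}^{r-1}\frac{(-1)^k}{(k+1)!}\,a^k\bar u^{k+1}.
\end{equation}
Since $\bar u^{k+1}a=a\bar u^{k+1}+(k+1)\bar u^k$, the product $L_ra$ telescopes:
\begin{equation}\label{tele}
L_r\,a=1-\frac{(-1)^r}{r!}\,a^r\bar u^r .
\end{equation}
For $r=s$, the last term vanishes on rank $s-1$. Therefore the map $\ell=\Lambda L_s$ from $W$ to $V$ satisfies
\begin{equation}\label{ell}
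\ell\,a\,\epsilon=\epsilon .
\end{equation}
It has degree $-1$ in $p$, contains at most $s$ factors of $N$, and vanishes on $H$.

The combination $(1-a\ell)\phi$ is gauge invariant. Building VSR masses from such light-cone fields is an idea already present for spin one \cite{LR}. A generic square of $(1-a\ell)\phi$ can have a pole of order $2s$, and the task is to halve this.

\subsection{Fermionic Mass Term}

We start from the constant matrix
\begin{equation}
M_0=1-\slashed y\slashed\partial-\tfrac14gT ,
\end{equation}
which is the structure of the mass-like term in (anti-)de Sitter space \cite{FF2}. For $\epsilon,\epsilon'\in V$ we have $M_0a\epsilon=(a-\slashed y\slashed p-\frac12g\bar a)\epsilon$, so that
\begin{align}
\langle a\epsilon',M_0a\epsilon\rangle={}&\langle\epsilon',(p^2+a\bar a)\epsilon\rangle-\langle\slashed p\epsilon',\slashed p\epsilon\rangle\nonumber\\
&-\langle\bar a\epsilon',\bar a\epsilon\rangle=0 .
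\end{align}
Hence the term quadratic in $\ell$ drops out of $(1-a\ell)^\dagger M_0(1-a\ell)$. What remains defines the admissible operator
\begin{equation}\label{OF}
O=G-m\left(M_0-M_0\,a\,\ell-\ell^\dagger a^\dagger M_0\right),
\end{equation}
whose pole order is at most $s$.

\subsection{Bosonic Mass Term}

Let $G'=N^\mu\,\partial G/\partial p^\mu$. Differentiating the identity $Ga\epsilon=0$ gives
\begin{equation}\label{diff}
G'a\epsilon=-Gu\epsilon .
\end{equation}
Here $u\epsilon\in W$, because $T^2u\epsilon=2T\bar u\epsilon=0$. Suppose that we have a real covariant operator $B$ on $W$, of degree $-2$, such that
\begin{equation}\label{Bcond}
Ba\epsilon-u\epsilon\in aV\qquad\text{for all }\epsilon\in V .
\end{equation}
Then $GBa\epsilon=Gu\epsilon$, and by \eqref{diff} the operator
\begin{equation}\label{OB}
O=G-\frac{m^2}{2}\left(G'+GB+B^\dagger G\right)
\end{equation}
is admissible.

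The choice $B=u\ell$ satisfies \eqref{Bcond} and has pole order at most $s+1$. We use it for $s=1$. For $s\geq2$, the freedom in \eqref{Bcond} allows us to remove one more power of $N$. Define
\begin{equation}
\chi=\frac{\bar u^{s-1}\epsilon}{(s-1)!},\qquad w=u\,a^{s-2},\qquad\sigma=(-1)^{s-1},
\end{equation}
where $\chi$ is independent of $y$ and $w$ is a polynomial of degree $s-1$. Multiplying \eqref{tele} with $r=s-1$ by $u$, we get
\begin{equation}\label{step1}
u\epsilon=uL_{s-1}a\epsilon+\sigma\,a\,w\chi .
\end{equation}
Now split $w=\Lambda w+CTw$, where $C=g\,(Tg)^{-1}$ is a constant matrix. The first part contributes an element of $aV$ to \eqref{step1}. The second part involves
\begin{equation}\label{step2}
Tw=(s-2)\left[(s-3)\,p^2\,u\,a^{s-4}+2a^{s-3}\right].
\end{equation}
Terms with a vanishing coefficient are omitted, here and below.

Both $\chi$ and $p^2\chi$ can be read off from $a\epsilon$. The de Donder operator $\mathcal D=\bar a-\frac12aT$ obeys $\mathcal Da\epsilon=p^2\epsilon$, and therefore
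\begin{equation}\label{step3}
\chi=\frac{\bar u^{s}\,a\epsilon}{s!},\qquad p^2\chi=\frac{\bar u^{s-1}\mathcal D\,a\epsilon}{(s-1)!}.
\end{equation}
The second formula uses one $N$ fewer than the first, which compensates for the factor $u$ in \eqref{step2}. We insert \eqref{step2} and \eqref{step3} in \eqref{step1} and apply $P$, which fixes $u\epsilon$ and $aV$. The result is $Ba\epsilon=u\epsilon-\sigma a\Lambda w\chi$, with
\begin{align}
B=P\Big\{&uL_{s-1}+\sigma(s-2)\,a\,C\Big[\frac{2}{s!}\,a^{s-3}\bar u^s\nonumber\\
&+\frac{s-3}{(s-1)!}\,u\,a^{s-4}\bar u^{s-1}\mathcal D\Big]\Big\}. \label{B}
\end{align}
This $B$ satisfies \eqref{Bcond}, and each of its terms has degree $-2$ and at most $s$ factors of $N$. With it, the operator \eqref{OB} has pole order at most $s$ for all $s\geq2$.

\subsection{The Lowest Spins}

For $s=1$ and $s=2$ we have $B=u\bar u$. The first case gives the known photon mass \cite{ASo}. In the second case we put $\phi=\frac12h_{\mu\nu}y^\mu y^\nu$, and the coefficient of $m^2$ in $2\langle\phi,O\phi\rangle$ is
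\begin{align}
&h^2-h_{\mu\nu}h^{\mu\nu}+4(Nh)\cdot(ph)-4h\,(Nhp)\nonumber\\
&-2p^2(Nh)\cdot(Nh)+2p^2h\,(NhN)\nonumber\\
&+2(Nhp)^2-2(php)(NhN),
\end{align}
where $h=h^\mu{}_\mu$, $(Nh)_\nu=N^\mu h_{\mu\nu}$, and so on. This agrees term by term with the operator of \cite{AS}.

For spin three, \eqref{B} becomes
\begin{equation}
B=u\bar u-\frac12\,u\,a\,\bar u^2+\frac{1}{6D}\,a\,g\,\bar u^3 .
\end{equation}
For the gravitino, the bracket in \eqref{OF} is the matrix
\begin{equation}
-\gamma_{\mu\nu}+\gamma_{\mu\rho}p^\rho N_\nu+N_\mu p^\rho\gamma_{\rho\nu},
\end{equation}
with $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$. It visibly annihilates $p^\nu$ and has only a simple pole.

\section{Gauge Choice}\label{gaugesec}

We now study the equation of motion $O\phi=0$ for an arbitrary admissible $O$. By \eqref{ell}, there is exactly one gauge transformation, $\epsilon=-\ell\phi$, that leads to
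\begin{equation}\label{gf}
\ell\phi=0 .
\end{equation}
We will show that, in this gauge, the equation of motion forces $\phi$ into $H$.

\subsection{Separating the Highest Spin}

Choose a null vector $q$ with $n\cdot q=1$. Null rotations and a boost in $SIM(D-2)$ take any real $p$ with $n\cdot p>0$ to
\begin{equation}\label{pz}
p_z=q+\tfrac12z\,n,\qquad z=p^2 .
\end{equation}
Consequently, an invariant scalar that is polynomial in $p$ and $N$ is a polynomial in $p^2$. This identity between rational functions extends to $n\cdot p<0$, and so do the other identities below.

The momentum $p_z$ is fixed by the rotations of the $D-2$ transverse directions. Under them, $H$ consists of exactly those components of $W$ that have the highest spin, $s$ or $s+\frac12$. Its orthogonal complement $X$ contains only lower spins, and $aV\subset X$. By Schur's lemma, every admissible $O$ preserves both $H$ and $X$.

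Let $\Pi$ be the orthogonal projector onto $H$. It is a constant matrix at $p_z$. At general $p$ it is obtained by a null rotation, which is polynomial in its parameters, so $\Pi$ is a polynomial in $p$ and $N$.

\subsection{The Lower Spins Do Not Propagate}

Put $O^{(t)}=G+\sum_jt^jO_j$ and consider, on $X\oplus V$, the matrix
\begin{equation}\label{border}
\mathcal B(p,t)=\begin{pmatrix}O^{(t)}&\ell^\dagger\\ \ell&0\end{pmatrix}.
\end{equation}
Extending it by the identity on $H$ does not change its determinant and gives a matrix on $W\oplus V$ that is polynomial in $p$, $N$ and $t$. The determinant is invariant, so it is a polynomial $\Delta(p^2,t)$.

First we check that $\Delta(0,0)\neq0$. Suppose that, at a real null $p$, some $\phi\in X$ and $\xi\in V$ satisfy $G\phi+\ell^\dagger\xi=0$ and $\ell\phi=0$. Applying $a^\dagger$ to the first equation and using \eqref{ell} gives $\xi=0$. The classical result quoted after \eqref{H} then gives $\phi\in aV$, and $\ell\phi=0$ implies $\phi=0$.

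Next we rescale $(p,t)\to(\lambda p,\lambda t)$ with $\lambda>0$. The space $X$ is unchanged, while $O^{(t)}$ is multiplied by $\lambda^d$ and $\ell$ by $\lambda^{-1}$. Thus $\mathcal B$ is multiplied on both sides by $\mathrm{diag}(\lambda^{d/2},\lambda^{-1-d/2})$, and
\begin{equation}
\Delta(\lambda^2z,\lambda t)=\lambda^\kappa\Delta(z,t)
\end{equation}
for some fixed $\kappa$. Setting $z=t=0$ shows that $\kappa=0$. Letting $\lambda\to0$, we conclude that
\begin{equation}\label{const}
\Delta(z,t)=\Delta(0,0)\neq0 .
\end{equation}
The determinant depends neither on the momentum nor on the corrections $O_j$.

Therefore $\mathcal B(p,1)$ is always invertible, and every solution of $O\phi=0$ in the gauge \eqref{gf} lies in $H$. This proves that no lower spin propagates. For the graviton, the conditions \eqref{H} are the three conditions $p^\mu h_{\mu\nu}=n^\mu h_{\mu\nu}=h=0$ of \cite{AS}.

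\subsection{The Inverse on the Lower Spins}

By \eqref{const}, the inverse of $\mathcal B(p,1)$ is polynomial in $p$, $N$ and the couplings. Since $\mathcal B$ is self-adjoint and maps $(a\epsilon,0)$ to $(0,\epsilon)$, the inverse has the form
\begin{equation}\label{inv}
\begin{gathered}
\mathcal B^{-1}=\begin{pmatrix}\Gamma_O&a\\ a^\dagger&0\end{pmatrix},\\
O\,\Gamma_O=1-\Pi-\ell^\dagger a^\dagger ,
\end{gathered}
\end{equation}
where the self-adjoint operator $\Gamma_O$ has been extended by zero on $H$.

\section{Solution of the Equations of Motion}

It remains to evaluate our operators on $H$. For a boson $\phi\in H$, \eqref{GB} gives $G'\phi=2\phi$. Every term of $B$ has $\bar u$ or $\mathcal D$ on its right, so $B\phi=0$. Every term inside the projector has $u$ or $a$ on its left, so $B^\dagger G\phi=p^2B^\dagger\phi=0$. For a fermion $\phi\in H$, we have $M_0\phi=\phi$ and $\ell\phi=a^\dagger\phi=0$. Hence \eqref{OB} and \eqref{OF} reduce to
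\begin{equation}\label{KG}
(p^2-m^2)\phi=0,\qquad(\slashed p-m)\phi=0,
\end{equation}
respectively, with $\phi\in H$.

For bosons, the solutions at $p^2=m^2$ fill all of $H$. For fermions, $\slashed p$ preserves $H$ and squares to $p^2$. It is traceless on $H$, since $\slashed q$ and $\slashed n$ in \eqref{pz} are nilpotent, so the solutions fill half of $H$. In both cases the number of polarizations is that of the massless field.

Explicitly, let $e_i$ be orthonormal vectors transverse to $n$ and $q$. The vectors $e_i(p)=e_i-(e_i\cdot p)N$ are orthonormal and transverse to $n$ and $p$. In $D=4$, with $e_\pm=e_1(p)\pm ie_2(p)$, the two solutions are
\begin{equation}
\phi_\pm=(e_\pm\cdot y)^s\,\zeta_\pm .
\end{equation}
Here $\zeta_\pm=1$ for bosons, while $\slashed e_\pm\zeta_\pm=(\slashed p-m)\zeta_\pm=0$ for fermions.

\subsection{Uniqueness for Bosons}\label{uniq}

Let $O$ now be any admissible bosonic operator. The boost that takes $\lambda p_z$ to $p_{\lambda^2z}$ acts trivially on $H$. On $H$ we therefore have
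\begin{equation}
O_j(p_{\lambda^2z})=\lambda^{2-j}O_j(p_z).
\end{equation}
These are polynomials in $z$, so only $O_2$ survives, and it is constant. It is even in $p$, hence real and symmetric, and it commutes with $SO(D-2)$. This group acts irreducibly on the real traceless tensors, also for $D=4$. Thus
\begin{equation}\label{onH}
O|_H=p^2-m^2
\end{equation}
for a real constant $m^2$, which may have either sign.

Everything else can be removed. Put $E=(O-G)(1-\Pi)$ and $Q=\Gamma_GE$. Since $a^\dagger E=0$, \eqref{inv} gives
\begin{equation}
GQ=E=Q^\dagger G,\qquad Qa=0,\qquad Q\Pi=\Pi Q=0 .
\end{equation}
The operator $G+\tau(O-G)$ is admissible for every real $\tau$. By \eqref{inv}, the ratio of its determinant $\Delta$ to that of $G$ is $\det(1+\tau Q)$. By \eqref{const} this ratio equals one, so $Q$ is nilpotent.

The binomial series of $S=(1+Q)^{-1/2}$ therefore terminates. Both $S$ and $S^{-1}$ are covariant polynomials in $p$ and $N$. They map real fields to real fields and fix $a\epsilon$. Using $O=G(1+Q)-m^2\Pi$ and $S^\dagger G=GS$, we obtain
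\begin{equation}
S^\dagger O\,S=G-m^2\,\Pi .
\end{equation}
Any two admissible bosonic operators with the same $m^2$ are thus related by an invertible field redefinition that preserves \eqref{gauge}. This completes the proof of rigidity.

\section{Sources and Massless Limit}

A source $J$ can be coupled to the field if it obeys the usual conservation law $a^\dagger J=0$. By \eqref{inv} and \eqref{KG}, the equation $O\phi=J$ then gives the exchange amplitude
\begin{equation}\label{exch}
\langle J,\phi\rangle=\frac{\langle J,\Pi J\rangle}{p^2-m^2}+\langle J,\Gamma_OJ\rangle
\end{equation}
for bosons. For fermions, the first numerator is $\langle J,(\slashed p+m)\Pi J\rangle$.

The last term is a polynomial in $p$, $N$ and $m$, so the only pole at $n\cdot p\neq0$ is at $p^2=m^2$. The tensor indices of $\Pi J$ are spacelike. After multiplication by the factor $(-1)^s$ of the Lagrangian, the residue therefore has the sign of an ordinary scalar or Dirac field, and there are no ghosts. This completes the proof of existence.

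At fixed $p$ with $p^2\neq0$, the amplitude \eqref{exch} tends to its massless value as $m\to0$. In this sense there is no van Dam--Veltman--Zakharov discontinuity \cite{vDVZ} at any spin. The limit need not be uniform near $n\cdot p=0$, where a prescription is required, as is already the case for the static graviton potential \cite{SAS}. Note also that the redefinition $S$ acts on the coupling to $J$. Operators with the same mass can therefore differ in the last term of \eqref{exch}.

\section{Minimal Non-Locality}

Finally, we show that the pole orders found above cannot be lowered.

\subsection{Local Invariants with Few Derivatives}

Let $K(p)$ be a matrix polynomial of degree less than $s$, with $K(p)\,a\epsilon=0$ for all $p$ and all $\epsilon\in V$. We assume no covariance. We claim that at each real null $p\neq0$, the matrix $K$ annihilates a massless wave that is not pure gauge. For bosons this also follows from the classification of local invariants in \cite{BB}. The direct argument below covers fermions as well.

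Since $D\geq4$, there is a complex null vector $e$ orthogonal to $p$ and independent of it. For fermions, $\slashed p$ and $\slashed e$ anticommute and square to zero, so some spinor $\zeta\neq0$ is annihilated by both. For bosons we put $\zeta=1$. Any polynomial in $p\cdot y$ and $e\cdot y$, multiplied by $\zeta$, is traceless or $\gamma$-traceless. In particular, the fields
\begin{equation}
\phi_i=(p\cdot y)^i(e\cdot y)^{s-i}\zeta,\qquad 0\leq i\leq s,
\end{equation}
belong to $W$. The field $\phi_0$ solves $G\phi_0=0$ and is not pure gauge, because $p\cdot y$ does not divide it.

Gauge invariance is a polynomial identity, so it holds at the complex momentum $p+\tau e$. With the parameter $\epsilon=(p\cdot y)^i(e\cdot y)^{s-1-i}\zeta$, it reads
\begin{equation}
K(p+\tau e)\,(\phi_{i+1}+\tau\phi_i)=0 .
\end{equation}
Iterating from $i=s-1$ down to $i=0$, we find
\begin{equation}
K(p+\tau e)\,\phi_s=(-\tau)^sK(p+\tau e)\,\phi_0 .
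\end{equation}
The left side has degree less than $s$ in $\tau$, while the right side is divisible by $\tau^s$. Both must vanish, and so
\begin{equation}\label{kill}
K(p)\,\phi_0=0 .
\end{equation}

\subsection{Lower Bound on the Pole}

Let $O$ be admissible, with pole order $k<s$. For fermions, $K=(n\cdot p)^k(O-G)$ has degree at most $k$. By \eqref{kill}, $\phi_0$ is still a solution, so $O$ is not massive. For bosons we take $K=(n\cdot p)^kO_2$ and choose $e$ orthogonal to $n$, so that $\phi_0\in H$. Then \eqref{kill} and \eqref{onH} give $m^2=0$.

For the photon, order one is also excluded. In that case $(n\cdot p)O_2$ would be a matrix $K_{\mu\nu\rho}p^\rho$ symmetric in $\mu\nu$. Gauge invariance makes $K_{\mu\nu\rho}$ antisymmetric in $\nu\rho$, and a tensor with both symmetries vanishes.

These bounds are attained by \eqref{OF} and \eqref{OB}. We conclude that, for spin $j\geq1$, the least pole order of a massive admissible operator is
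\begin{equation}\label{kmin}
k_{\min}(j)=\begin{cases}2,&j=1,\\ \lfloor j\rfloor,&j\geq\frac32 .\end{cases}
\end{equation}

\subsection{Consequences}

We point out three consequences of this argument.
\begin{enumerate}
\item A bosonic term of degree zero with at most two factors of $p$ has at most two factors of $N$. Hence the two-derivative ansatz of \cite{AS} produces a mass for the integer spins one and two, and for no higher one.

\item The bound $k\geq s$ is not an artifact of VSR. Consider any gauge-invariant correction $K(p)/f(p)$, with $K$ and $f$ polynomial and $\deg K\leq\deg f$, whatever part of the Lorentz group it preserves. If $\deg f<s$, then by \eqref{kill} a massless wave survives at every null $p$ with $f(p)\neq0$. Thus, apart from the photon, our mass terms have the smallest degree of denominator among all such corrections whose denominator is not a multiple of $p^2$. Models containing $1/p^2$, such as \cite{JMM}, lie outside this comparison.

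\item Fermions also admit a mass that preserves chirality, as in \cite{CG2}. Indeed \eqref{diff} holds for \eqref{GF}, and $u\epsilon\in W$, so \eqref{OB} with $B=u\ell$ is admissible. Each of its terms is odd in the gamma matrices. On $H$ it reduces to $\slashed p-\frac12m^2\slashed N$, whose square is $p^2-m^2$. Its pole order is $s+1$. This is the minimum for massive fermionic operators with $O_1=0$, because for them $(n\cdot p)^k(O-G)$ has degree at most $k-1$.
\end{enumerate}

\section{Conclusions}

The gauge-invariant graviton mass of \cite{AS} is the spin-two member of a family that exists for all spins and all $D\geq4$. Each member keeps the gauge symmetry, the conserved sources and the number of polarizations of the massless theory.

The absence of extra modes requires no tuning, since it follows from $SIM(D-2)$ invariance and a scaling argument. What does depend on the spin is the necessary amount of non-locality, which is given exactly by \eqref{kmin}.

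We have not addressed self-interactions, fields of mixed symmetry, or the prescription at $n\cdot p=0$ and its effect on causality. The explicit operators given here provide a starting point for these questions.

\end{document}
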